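\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\Mink}{\operatorname{Mink}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Unobstructed deformations of toric varieties]
{Unobstructed deformations of toric varieties\\ and Minkowski sum decompositions\\ of polyhedral complexes}
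\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov showed that the families obtained from Minkowski sum decompositions of polyhedral complexes span the first-order deformations of a compact simplicial toric variety with Gorenstein terminal singularities. He conjectured that they span the unobstructed first-order deformations of every toric variety. We determine exactly which singularities in codimension two this conjecture allows. It holds for every affine or compact toric variety none of whose transversal surface singularities deforms to a surface with an $A_1$ point, and in particular for those that are smooth in codimension two. For each remaining toric surface singularity, it fails for a projective fourfold with no other singularity in codimension two. It also fails for some affine and projective threefolds, and for a projective simplicial Gorenstein fourfold.
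\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

The connection between Minkowski sums and deformations of toric varieties goes back to K.~Altmann \cite{al1,al4}, who deformed an affine toric variety by decomposing a slice of its cone. A.~Mavlyutov \cite{m} extended this to arbitrary toric varieties. The slice of a fan is a polyhedral complex, and a Minkowski sum decomposition of this complex gives a family of complete intersections in a larger toric variety. We call these families \emph{Minkowski families}, and write $\Mink(X)\subseteq T^1_X$ for the sum of the images of their Kodaira--Spencer maps. By \cite[Theorem~6.8]{m}, $\Mink(X)$ contains $H^1(X,\mathcal T_X)$ when $X$ is compact and simplicial, and so equals $T^1_X$ if the singularities are also Gorenstein and terminal. For smooth compact varieties, N.~Ilten and R.~Vollmert \cite{iv} obtained such a result independently.

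In general not every first-order deformation extends to a family. Call a class in $T^1_X$ \emph{unobstructed} if it extends to a formal deformation over $\CC[[s]]$, and let $\Un(X)$ be the span of the unobstructed classes. This space contains $\Mink(X)$. The conjecture made in \cite[Introduction, Sections 2 and 5]{m}, for affine as well as for general toric varieties, is that
\[
\Mink(X)=\Un(X).
\]

Much is now known about deformations whose degrees lie on a single ray. Altmann \cite{al2} described the versal deformation of an isolated Gorenstein toric singularity of dimension at least three, where only one degree occurs, and the conjecture follows in that case. His construction was extended in \cite{ak,acf}. Most recently, M.~Filip \cite{f} showed for every affine toric variety that the components of the equivariant base space in the multiples of one primitive degree correspond to Minkowski sum decompositions. These results do not decide the conjecture, because an obstruction in one degree might be cancelled by a product of classes of other degrees. Different degrees do interact, as Ilten and C.~Turo \cite{it} and Ilten and S.~Robins \cite{ir} have shown for locally trivial deformations. The theory of \cite{ir} covers all deformations of compact toric varieties that are smooth in codimension two and simplicial in codimension three.

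In this paper we settle the conjecture. The answer depends on the two-dimensional cones of the fan. Call such a cone \emph{narrow} if all of its bounded slices have lattice length less than $2$, and \emph{wide} otherwise. A cone is wide exactly when its surface singularity deforms to a surface with an $A_1$ point. Suppose that the fan of $X$ has convex support, for example that $X$ is affine or compact, and that all of its two-dimensional cones are narrow. We prove that each homogeneous component of an unobstructed class is then tangent to a single Minkowski family (Theorem~\ref{t:narrow}). So the conjecture holds for $X$. Nothing is assumed about the cones of higher dimension, so the theorem applies to all such varieties that are smooth in codimension two, whether or not they are simplicial, Gorenstein or terminal.

No other singularity can be allowed in codimension two. For every wide cone $\tau$ we construct affine and projective toric fourfolds with $\Mink(X)\ne\Un(X)$ whose only singular two-dimensional cone is $\tau$. The resulting classification, Theorem~\ref{t:main}, is our main result. We also show that the conjecture holds for surfaces with convex support (Corollary~\ref{c:smooth}), while among affine or projective threefolds the codimension of $\Mink(X)$ in $\Un(X)$ is unbounded (Theorem~\ref{t:three}). Finally, the conjecture already fails if one removes only the word ``terminal'' from Mavlyutov's hypotheses. There is a projective simplicial Gorenstein fourfold with a homogeneous unobstructed class outside $\Mink(X)$ (Theorem~\ref{t:simp}). We do not decide whether a simplicial counterexample exists in dimension three.

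Our method is to record a deformation by one formal automorphism of the torus for each ray of the fan. To first order this is close to Altmann's description of $T^1$ in \cite{al4}, and for locally trivial deformations it is close to the approach of \cite{ir}. The special automorphisms that we use, and their factorization order by order, are modelled on the wall-crossing formalism of \cite{ks,gs}. For surface singularities we rely on the theorem of J.~Koll\'ar and N.~Shepherd-Barron \cite{ksb}, which is recalled in the Appendix.

\section{Deformations of toric varieties via automorphisms of the torus.}\label{s:aut}

In this section we describe one-parameter formal deformations of a toric variety in terms of the rays and the two-dimensional cones of its fan.

Let $N$ and $M$ be dual lattices and let $X=X_\Sigma$ be the complex toric variety of a fan $\Sigma$ in $N_\RR$. It is covered by the charts $X_\sigma=\Spec A_\sigma$, where $A_\sigma=\CC[\sigma^\vee\cap M]$. The primitive generator of a ray $\rho$ is $v_\rho$. An \emph{arc} of $X$ is a formal deformation of $X$ over $\CC[[s]]$, and its \emph{tangent vector} is its class in $T^1_X$ modulo $s^2$.

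Put $\Lambda=\CC[M][[s]]$. The \emph{exponents} of $F\in\Lambda$ are the $m\in M$ for which some $s^k\chi^m$ occurs in $F$. Let $\GG$ be the group of $\CC[[s]]$-algebra automorphisms of $\Lambda$ that are the identity modulo $s$. For $n\in N_\CC$ let $\partial_n$ be the derivation $\chi^m\mapsto\pa mn\chi^m$. The logarithm of $g\in\GG$ is a sum of \emph{terms} $s^k\chi^m\partial_n$, with $k\ge1$ and at most one term for each pair $(k,m)$. There are finitely many terms for each $k$. Let $\GG_\rho\subset\GG$ be the stabilizer of $A_\rho[[s]]$. Then $g\in\GG_\rho$ if and only if every term of $\log g$ satisfies
\begin{equation}\label{e:terms}
\pa m{v_\rho}\ge0,\qquad\text{or}\qquad \pa m{v_\rho}=-1\ \text{ and }\ n\in\CC v_\rho.
\end{equation}
In subscripts we often replace a ray by a nonzero point on it.

For $n\in N$ and $F\in1+s\Lambda$ define $E(n,F)\in\GG$ by
\[
E(n,F)(\chi^m)=\chi^mF^{\pa mn}.
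\]
It lies in $\GG_\rho$ if the exponents of $F$ are nonnegative on $v_\rho$, and also if $n=v_\rho$ and the exponents are at least $-1$ on $v_\rho$. All identities between such automorphisms below follow from the rule
\[
\bigl(g\,E(n,F)\bigr)(\chi^m)=g(\chi^m)\,g(F)^{\pa mn}.
\]

\begin{defn}
Let $\tau$ be a two-dimensional cone with rays $\rho,\rho'$. A pair $(g,g')$ in $\GG$ is \emph{compatible along} $\tau$ if every element of $A_\tau$ is the reduction modulo $s$ of an element of $g(A_\rho[[s]])\cap g'(A_{\rho'}[[s]])$.
\end{defn}

This property depends only on the double coset $\GG_\rho\,g^{-1}g'\,\GG_{\rho'}$. In particular, it holds when $g^{-1}g'\in\GG_\rho\GG_{\rho'}$.

\begin{pr}\label{p:arcs}
{\rm(i)} Arcs of $X$ with a trivialization over the torus correspond to collections of cosets $g_\rho\GG_\rho$, $\rho\in\Sigma(1)$, that are compatible along all two-dimensional cones of $\Sigma$. A change of trivialization multiplies all $g_\rho$ on the left by the same element.

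{\rm(ii)} The spaces $T^1_X$ and $\Un(X)$ are $M$-graded. If $s\chi^u\partial_{n_\rho}$ is the term of $\log g_\rho$ with $(k,m)=(1,u)$, then the component $\xi_u\in T^1_X(u)$ of the tangent vector is represented by the vectors $n_\rho$ with $\pa u{v_\rho}<0$. Two such collections represent the same class if and only if they differ by a constant vector and by multiples of $v_\rho$ at the rays with $\pa u{v_\rho}=-1$.
\end{pr}

\begin{proof}
Arcs of smooth affine varieties are trivial. So we may identify the ring of an arc over the torus with $\Lambda$, and its ring over $X_\rho$ becomes $B_\rho=g_\rho(A_\rho[[s]])$. By flatness its ring $B_\sigma$ over $X_\sigma$ is a closed subring of $\Lambda$ with $B_\sigma\cap s\Lambda=sB_\sigma$ and with reduction $A_\sigma$. Since $A_\sigma=\bigcap_{\rho\subseteq\sigma}A_\rho$, successive approximation gives $B_\sigma=\bigcap_{\rho\subseteq\sigma}B_\rho$. Thus the cosets determine the arc and are compatible.

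Conversely, given a compatible collection, define $B_\sigma$ by this intersection. It suffices to show that $B_\sigma\to A_\sigma$ is onto. For $\dim\sigma\le2$ this is the hypothesis, so we obtain an arc of the union $V$ of the corresponding charts. Each $X_\sigma$ is Cohen--Macaulay and $X_\sigma\setminus V$ has codimension at least three. Hence $H^1(X_\sigma\cap V,\mathcal O)=0$, and every element of $A_\sigma$ lifts to all orders.

The first paragraph also applies modulo $s^2$. It gives an injective linear map
\[
T^1_X\longrightarrow\Bigl(\bigoplus_\rho \Der\CC[M]/\Der A_\rho\Bigr)\Big/\Der\CC[M],
\]
which commutes with the torus action. The target is graded, so its torus-stable subspaces $T^1_X$ and $\Un(X)$ are graded. The rest of (ii) follows from \eqref{e:terms}.
\end{proof}

We have two ways to produce compatible pairs.

\begin{lem}\label{l:blow}
Let $\tau$ be subdivided by consecutive rays $\rho=\rho_0,\dots,\rho_r=\rho'$. If each pair $(g_{i-1},g_i)$ is compatible along $\rho_{i-1}+\rho_i$, then $(g_0,g_r)$ is compatible along $\tau$.
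\end{lem}

\begin{proof}
The $g_i$ define an arc of the toric variety $Y$ of the subdivision. We have $H^0(Y,\mathcal O)=A_\tau$ and $H^1(Y,\mathcal O)=0$, so every element of $A_\tau$ lifts to this arc.
\end{proof}

\begin{lem}\label{l:jump}
Let $q\in\rho$ and $q'\in\rho'$ be nonzero points with $d=q'-q\in N$. Suppose that every exponent $m$ of $F\in1+s\Lambda$ satisfies $\pa mq=\pa m{q'}\ge-1$. Then $(1,E(-d,F))$ is compatible along $\tau$.
\end{lem}

\begin{proof}
The automorphism $g=E(-d,F)$ fixes $F$. Let $m\in\tau^\vee\cap M$ and $k=\pa md$. If $k\le0$, the exponents of $g(\chi^m)=\chi^mF^{-k}$ are at least $\pa mq+k=\pa m{q'}\ge0$ on $q$, so $g(\chi^m)$ is the required lift. If $k\ge0$, then in the same way $\chi^mF^k\in A_{\rho'}[[s]]$, and the lift is $g(\chi^mF^k)=\chi^m$.
\end{proof}

\section{Minkowski sum decompositions and homogeneous deformations.}\label{s:mink}

In this section we express the Minkowski families in the language of Section~\ref{s:aut}, and show that every homogeneous arc comes from one of them. From now on all fans have convex support.

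Fix $u\in M$. As in \cite{m}, let $\sigma(u)=\{n\in\sigma\mid\pa un=-1\}$, and let $\Sigma(u)$ be the complex of these polyhedra. Its vertices are the points $v_\rho/\pa{-u}{v_\rho}$ with $\pa u{v_\rho}<0$. Let $K_u$ be the subcomplex of bounded cells. The support of $\Sigma(u)$ is convex, and each unbounded cell deformation retracts onto its boundary. Hence $K_u$ is empty or contractible. If it is empty, then $T^1_X(u)=0$, and we disregard this case.

\begin{defn}
An \emph{admissible decomposition} of $\Sigma(u)$ assigns to each vertex $q$ an expression $q=q_0+\dots+q_k$ in $N_\QQ$, with at most one $q_i$ outside $N$, such that for every edge $e=[q,q']$ of $K_u$
\[
q'_i-q_i=\delta_i(e)\,(q'-q),\qquad\delta_i(e)\ge0.
\]
We call the $\delta_i$ \emph{dilation functions}.
\end{defn}

These are the Minkowski sum decompositions of $\Sigma(u)$ satisfying condition $(*)$ of \cite{m}, written in terms of vertices. The summand $Q_i$ of a cell $Q$ is the convex hull of the points $q_i$, for the vertices $q$ of $Q$, plus the recession cone of $Q$.

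We recall the associated family from \cite[Sections 2 and 5]{m}; see also \cite{p}. Over $X_\sigma$ it lies in the toric variety of the cone
\[
\tilde\sigma=\Cone\bigl(\sigma,\ Q_0-e_1-\dots-e_k,\ Q_1+e_1,\dots,Q_k+e_k\bigr)\subset N_\RR\oplus\RR^k,
\]
where $Q=\sigma(u)$. These charts are glued along faces. (For complete $\Sigma$ the cones $\tilde\sigma$ form a fan by \cite[Lemma~4.6]{m}, but separatedness of the ambient space plays no role for us.) Let $t_i$ be the character whose exponent extends $-u$, is $1$ on the displayed translate of $Q_i$, and is $0$ on the other translates. The Minkowski family is flat over $\CC^k$, and on the ambient torus its equations are $t_i=t_0+\lambda_i$, $i=1,\dots,k$.

Renumbering the summands, or translating them by lattice vectors, changes the family only by an isomorphism and a linear change of parameters. So we will assume that $\pa u{q_i}=0$ for $i\ge1$. The equations then read $\chi^{e_i^*}=1+\lambda_i\chi^u$. Put $z=s\chi^u$ and $\lambda_0=0$.

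\begin{pr}\label{p:mink}
The restriction of a Minkowski family to the line $s\mapsto s(\lambda_1,\dots,\lambda_k)$ is the following arc. If $\pa u{v_\rho}\ge0$, then $g_\rho=1$. If $\rho$ contains a vertex $q$, and $j$ is an index such that $q_i\in N$ for all $i\ne j$, then
\begin{equation}\label{e:mink}
g_\rho(\chi^m)=\chi^m\prod_{i\ne j}\Bigl(\frac{1+\lambda_jz}{1+\lambda_iz}\Bigr)^{\pa m{q_i}}.
\end{equation}
Its tangent vector has degree $u$ and is represented by $n_q=\sum_i(\lambda_j-\lambda_i)q_i$.
\end{pr}

\begin{proof}
In the first case $\tilde\rho=\rho$ and there is nothing to prove. In the second case, for $m\in\rho^\vee\cap M$ the form $m-\sum_{i\ge1}\lfloor\pa m{q_i}\rfloor e_i^*$ lies in $\tilde\rho^\vee$. So the ring $B_\rho$ of the family contains the lift $\chi^m\prod_i(1+\lambda_iz)^{-\lfloor\pa m{q_i}\rfloor}$ of $\chi^m$, and these lifts span $B_\rho$ topologically over $\CC[[s]]$. Since $g_\rho(z)=z/(1+\lambda_jz)$, the lift equals $g_\rho(\chi^m(1-\lambda_jz)^a)$, where $a=\lfloor\pa mq\rfloor$. The elements $\chi^m(1-\lambda_jz)^a$ span $A_\rho[[s]]$ in the same sense. Hence $B_\rho=g_\rho(A_\rho[[s]])$.
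\end{proof}

The next lemma will be our test for membership in $\Mink(X)$.

\begin{lem}\label{l:test}
{\rm(i)} Let $(n_q)$ represent a class of degree $u$ in $\Mink(X)$, and put $\bar n_q=n_q+\pa u{n_q}q$. Then $\bar n_{q'}-\bar n_q=t(e)(q'-q)$ for all edges $e=[q,q']$ of $K_u$, where $t$ is a linear combination of dilation functions.

{\rm(ii)} A dilation function is constant on the edges of any triangle of $K_u$. On the slice of a smooth two-dimensional cone its value is $0$ or $1$.
\end{lem}

\begin{proof}
For the representative in Proposition~\ref{p:mink} we have $\bar n_q=-\sum\lambda_iq_i$. A change of representative adds a constant to $t$, and the constant $1$ is a dilation function. This proves (i).

The first part of (ii) holds because the dilated edges of a triangle must close up. For the second, let $q=v/h$ and $q'=v'/h'$, where $v,v'$ generate a smooth cone. Choose $m\in M$ with $\pa mv=0$ and $\pa m{v'}=1$. All $\pa m{q_i}$ are integers, and $\pa m{q_i'}=\pa m{q_i}+\delta_i/h'$ is an integer for all but one $i$. Since $\sum\delta_i=1$, every $\delta_i$ is $0$ or $1$.
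\end{proof}

Give $s^k\chi^m$ and $s^k\chi^m\partial_n$ the \emph{weight} $m-ku$. The part of $\Lambda$ of weight $m$ is $\chi^m\CC[[z]]$. Call $g\in\GG$ \emph{homogeneous} if it preserves weights, and call an arc \emph{homogeneous of degree $u$} if it is given by homogeneous $g_\rho$. This is the case whenever the torus action extends to the arc with $s$ of weight $-u$, because the coordinates of the smooth charts then have homogeneous lifts. The following theorem is the global counterpart, for arcs, of Filip's classification in the affine case \cite{f}.

\begin{thm}\label{t:homog}
Every homogeneous arc of degree $u$ is the restriction to a line of the Minkowski family of an admissible decomposition of $\Sigma(u)$.
\end{thm}

\begin{proof}
If $\pa u{v_\rho}\ge0$, then $g_\rho\in\GG_\rho$. For a vertex $q$ write $g_q(\chi^m)=\chi^mF_q(m)$, where $F_q\colon M\to1+z\CC[[z]]$ is a homomorphism. We may assume that $g_q=1$ for one vertex. If $a=\lfloor\pa mq\rfloor\ge0$, the part of $B_q$ of weight $m$ is $\chi^mV_q(m)$, where
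\[
V_q(m)=F_q(m)\cdot\{\text{polynomials of degree at most $a$ in }zF_q(u)\}.
\]
Let $[q,q']$ be an edge and suppose that $0\le\pa mq\le\pa m{q'}$. By compatibility, $\chi^m,\chi^{m+u},\dots,\chi^{m+au}$ have lifts in $B_q\cap B_{q'}$, which may be taken homogeneous. So $V_q(m)\cap V_{q'}(m)$ has dimension at least $a+1$, that is,
\begin{equation}\label{e:incl}
V_q(m)\subseteq V_{q'}(m).
\end{equation}

The space $V_q(-u)$ is spanned by $F_q(u)^{-1}$ and $z$. By \eqref{e:incl} and the connectedness of $K_u$, it is independent of $q$. Hence $F_q(u)^{-1}=1+\mu_qz$ for some $\mu_q\in\CC$, and
\[
V_q(m)=F_q(m)(1+\mu_qz)^{-a}\,\CC[z]_{\le a}.
\]
With $a'=\lfloor\pa m{q'}\rfloor$, the inclusion \eqref{e:incl} now says that
\[
P_m=\frac{F_q(m)\,(1+\mu_qz)^{-a}}{F_{q'}(m)\,(1+\mu_{q'}z)^{-a'}}
\]
is a polynomial of degree at most $a'-a$.

The forms that are nonnegative on $q$ and $q'$ generate $M$. By connectedness, all $F_q(m)$ are therefore rational functions of $z$. Choose distinct numbers $\lambda_0=0,\lambda_1,\dots,\lambda_k$, including all $\mu_q$, and vectors $n_{q,i}\in N$ such that
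\[
F_q(m)=\prod_{i=0}^k(1+\lambda_iz)^{-\pa m{n_{q,i}}},\qquad\sum_{i=0}^kn_{q,i}=0.
\]
(The second equation defines $n_{q,0}$.) Put $q_j=n_{q,j}+q$ for the index with $\lambda_j=\mu_q$, and $q_i=n_{q,i}$ for $i\ne j$. Then $\sum q_i=q$, and $g_q$ is given by \eqref{e:mink}. The formula for $F_q(u)$ shows that $\pa u{q_i}=0$ for $i\ge1$, so $\pa u{q_0}=-1$.

It remains to check the edges. If $0\le\pa mq\le\pa m{q'}$ are integers, then $P_m=\prod_i(1+\lambda_iz)^{\pa m{q_i'-q_i}}$, and the exponents add up to $a'-a$. Those with $i\ge1$ are nonnegative because $P_m$ is a polynomial, and the one with $i=0$ is nonnegative by the bound on the degree. Any rational form that is nonnegative on $q'-q$ becomes such an $m$ after scaling and subtracting a multiple of $u$. So it is nonnegative on each $q_i'-q_i$. Hence $q_i'-q_i$ is a nonnegative multiple of $q'-q$.
\end{proof}

\begin{rem}\label{r:other}
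In \cite{m} one may also decompose complexes other than the slices $\Sigma(u)$. The resulting families are again equivariant, with parameters of weight $-u$. By Theorem~\ref{t:homog} they add nothing to $\Mink(X)$, and neither does any other construction of homogeneous arcs.
\end{rem}

\begin{cor}\label{c:smooth}
We have $\Mink(X)=\Un(X)$ in each of the following cases:

{\rm(i)} $X$ is compact, or affine with an isolated singularity, and the irreducible components of its reduced miniversal base are smooth;

{\rm(ii)} $X$ is a surface.
\end{cor}

\begin{proof}
(i) The miniversal deformation can be chosen equivariant for the torus \cite{r}. An arc maps into one component of the reduced base. This component is smooth and torus-stable, so it is equivariantly isomorphic to the completion of its tangent space. Each homogeneous component of the tangent vector of the arc is therefore tangent to a homogeneous arc, and Theorem~\ref{t:homog} applies.

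(ii) Let $\xi$ be unobstructed and let $(n_q)$ represent $\xi_u$. The reduced base of a cyclic quotient surface singularity has smooth components \cite{ch,st}. By the proof of (i), for each edge $e=[q,q']$ of $K_u$ there is a homogeneous compatible pair $(1,g_e)$ whose tangent vector is the restriction of $\xi_u$. Multiplying $g_e$ by elements $E(v_\rho,1+cz)\in\GG_\rho$ at the ends with $\pa u{v_\rho}=-1$, we arrange that its first-order term is $z\partial_{n_{q'}-n_q}$. As $K_u$ is a path, the successive products of the $g_e$ define a homogeneous arc with tangent vector $\xi_u$.
\end{proof}

\section{Kodaira--Spencer map for toric varieties with narrow singularities.}\label{s:narrow}

In this section we prove the conjecture for fans whose two-dimensional cones are narrow. Given an arc and a degree $u$, we factor the elements $g_\rho^{-1}g_{\rho'}$ into simple pieces and replace each piece by a homogeneous one. The main point is that the relations around the polygons of $K_u$ survive this replacement.

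A segment $[q,q']$ has \emph{length} $\ell$ if $q'-q=\ell d$, with $\ell>0$ and $d\in N$ primitive.

\begin{defn}
A two-dimensional cone $\tau$ is \emph{narrow} if every bounded slice $\tau(u)$, $u\in M$, has length less than $2$. Otherwise it is \emph{wide}.
\end{defn}

\begin{ex}
Let $w_0,\dots,w_{r+1}$ generate the rays of the minimal resolution of $\tau$, so that $w_{i-1}+w_{i+1}=b_iw_i$. A wide cone has a slice of length at least $2$ through two consecutive points $w_i,w_{i+1}$. The slice through these points has length
\[
1+\frac1{[b_i,\dots,b_1]-1}+\frac1{[b_{i+1},\dots,b_r]-1},
\]
where the brackets are Hirzebruch--Jung continued fractions and an empty one is $\infty$. So smooth cones, the singularities $\frac1n(1,1)$ with $n\ge3$, and all cones with every $b_i\ge4$ are narrow. A cone with some $b_i=2$ is wide. For the geometric meaning of the condition see Remark~\ref{r:node}.
\end{ex}

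A \emph{Wahl cone} is a two-dimensional cone with a slice $[p,p+d]$ of length $1$ that has a lattice point $w$ in its interior. We call this slice its \emph{unit segment}. A \emph{Wahl automorphism} of this cone is an element $E(-d,1+f)$, where $f\in s\Lambda$ and every exponent of $f$ equals $-1$ on $[p,p+d]$. Its inverse $E(d,1+f)$ is a Wahl automorphism for the opposite orientation. The next statement is deduced from \cite{ksb} in the Appendix.

\begin{pr}\label{p:normal}
Let $(g,g')$ be compatible along a narrow cone $\tau$. Then $\tau$ has a subdivision into smooth cones and Wahl cones, with consecutive rays $\rho=\rho_0,\dots,\rho_r=\rho'$, such that
\[
g^{-1}g'=\alpha_0\,\omega_1\,\alpha_1\cdots\omega_r\,\alpha_r,\qquad\alpha_i\in\GG_{\rho_i}.
\]
Here $\omega_i=1$ if $\rho_{i-1}+\rho_i$ is smooth, and otherwise $\omega_i$ is a Wahl automorphism of this cone.
\end{pr}

\begin{lem}\label{l:indep}
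Let a narrow cone $\tau$ be subdivided into smooth cones and Wahl cones, and let $m\in M$ be negative on $\tau\setminus\{0\}$. Take the primitive ray generators of the subdivision that lie in $\tau(m)$, and the vector $d$ of each Wahl cone whose unit segment lies in $\tau(m)$. This list of vectors is linearly independent.
\end{lem}

\begin{proof}
Each member of the list accounts for a different lattice point of $\tau(m)$. Since $\tau(m)$ has length less than $2$, there are at most two members, and at most one is a vector $d$. Two ray generators are independent. A generator $v$ and a vector $d$ are independent because $\pa mv=-1$ and $\pa md=0$.
\end{proof}

Fix $u$ again. If $C\subseteq M$ is closed under addition, let $\GG(C)$ be the set of $g\in\GG$ such that all terms of $\log g$ have weights in $C$. It is a subgroup by the Baker--Campbell--Hausdorff formula.

\begin{lem}\label{l:isolate}
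Let $L\subseteq M$ be a subgroup, and let $C_1,\dots,C_r\subseteq M\setminus L$ be closed under addition, with $C_j+L=C_j$. Suppose that for every $\phi\in M$ the set $\{j\mid\phi\in C_j\}$ is a cyclic interval in $\ZZ/r$, possibly empty or everything. If
\[
\gamma_1\varepsilon_1\cdots\gamma_r\varepsilon_r=1,\qquad\gamma_j\in\GG(C_j),\quad\varepsilon_j\in\GG(L),
\]
then $\varepsilon_1\cdots\varepsilon_r=1$.
\end{lem}

\begin{proof}
The relation may be rotated cyclically, and $\GG(L)$ normalizes each $\GG(C_j)$. So for $\beta\in\GG(C_j\cap C_{j+1})$ the hypotheses are preserved by the move
\[
(\gamma_j,\gamma_{j+1})\longmapsto(\gamma_j\beta^{-1},\ \varepsilon_j^{-1}\beta\varepsilon_j\,\gamma_{j+1}),
\]
which leaves the $\varepsilon_j$ unchanged.

Suppose that all $\gamma_j\equiv1$ modulo $s^k$. Then they are central modulo $s^{k+1}$, so
\[
\textstyle\sum_j\log\gamma_j+\log(\varepsilon_1\cdots\varepsilon_r)\equiv0\pmod{s^{k+1}}.
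\]
The last summand has all its weights in $L$, and the others have none in $L$. Hence $\varepsilon_1\cdots\varepsilon_r\equiv1$ modulo $s^{k+1}$, and for each $\phi$ the terms of order $k$ and weight $\phi$ in the $\log\gamma_j$ add up to zero. These terms sit in an interval of indices $j$ with $\phi\in C_j$. By moves with $\beta\equiv1$ modulo $s^k$ we bring them to one index, where they cancel. Only finitely many $\phi$ occur in order $k$, so we reach $\gamma_j\equiv1$ modulo $s^{k+1}$ for all $j$. Induction on $k$ finishes the proof.
\end{proof}

An \emph{elementary automorphism} with \emph{centre} $v$ and \emph{direction} $n$ is either an element of some $\GG_\rho$, with $v=n=v_\rho$, or a Wahl automorphism, with $v=w$ and $n=-d$. Let $\theta$ be elementary, with $\pa uv<0$. The term of $\log\theta$ with $(k,m)=(1,u)$ is $cz\partial_n$ for some $c\in\CC$. Define
\[
\bar\theta=E(n,1+cz).
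\]
If $c\ne0$, then $\pa uv=-1$, and in the Wahl case $u$ equals $-1$ on the unit segment. So $\bar\theta$ is a homogeneous elementary automorphism of the same kind as $\theta$. On $\GG_\rho$ the map $\theta\mapsto\bar\theta$ is a homomorphism, because there $\bar\theta=\exp(cz\partial_v)$.

\begin{pr}\label{p:bar}
Let $\sigma$ be a three-dimensional cone with narrow facets such that $Q=\sigma(u)$ is a polygon. Subdivide its facets into smooth cones and Wahl cones. Let $\theta_1,\dots,\theta_r$ be elementary automorphisms, one for each ray and one for each Wahl cone of the subdivision, in cyclic order. If $\theta_1\cdots\theta_r=1$, then $\bar\theta_1\cdots\bar\theta_r=1$.
\end{pr}

\begin{proof}
Let $v_i$ and $n_i$ be the centre and the direction of $\theta_i$. Put $h_i=-\pa u{v_i}$ and $p_i=v_i/h_i$. The $p_i$ are distinct points in cyclic order on $\partial Q$, and they include the vertices. Let $L=\sigma^\perp\cap M$, choose a point $o$ in the relative interior of $Q$, and set
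\[
C_i^\pm=\bigl\{\phi\in M\ \big|\ \bigl(\pa\phi{p_i},\pa\phi{p_{i\pm1}},\pa\phi o\bigr)\text{ is lexicographically positive}\bigr\}.
\]
For fixed $\phi$ and small $t>0$, we have $\phi\in C_i^\pm$ exactly when $\phi$ exceeds $-t^2\pa\phi o$ at the point $(1-t)p_i+tp_{i\pm1}$. A half-plane meets the boundary of a convex polygon in a connected set. Hence $C_1^-,C_1^+,\dots,C_r^-,C_r^+$ satisfy the hypotheses of Lemma~\ref{l:isolate}. Our aim is to factor each $\theta_i$ accordingly.

\emph{Step 1: the weights of $\theta_i$.} Every term $s^k\chi^m\partial_n$ of $\log\theta_i$ has $\pa m{v_i}\ge-k$. So its weight $\phi$ satisfies
\[
\pa\phi{p_i}=k+\pa m{v_i}/h_i\ge0,
\]
with equality only if $h_i=1$ and $\pa m{v_i}=-k$. The terms with equality add up to $\log\theta_i^0$, where
\[
\theta_i^0=E(n_i,1+sf_i).
\]
Here $f_i=0$ if $h_i\ge2$. If $h_i=1$, then $sf_i\partial_{n_i}$ is the sum of the first-order terms with $\pa m{v_i}=-1$. Indeed, $\log\theta_i^0$ is $sf_i\partial_{n_i}$ for a ray and $\log(1+sf_i)\partial_{n_i}$ for a Wahl cone. In both cases its terms commute with each other. The terms with $\pa\phi{p_i}>0$ span a Lie ideal among those with $\pa\phi{p_i}\ge0$. Therefore $\theta_i\in\theta_i^0\,\GG(C_i^+)$.

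\emph{Step 2: every weight $\phi$ of $sf_i$ lies in $C_i^-\cup L\cup C_i^+$.} Suppose not. Then $\pa\phi{p_i}=0$ and $\pa\phi{p_{i\pm1}}\le0$. If both inequalities are strict, $p_i$ is a vertex of $Q$ at which $\phi$ is maximal. Otherwise $\phi$ vanishes on an edge and $\pa\phi o<0$. In either case $\phi\le0$ on $Q$, and $Q\cap\phi^\perp$ is a vertex or an edge.

Put $m=u+\phi$. The terms $s\chi^m\partial_n$ of all the $\log\theta_j$ add up to zero, since $\theta_1\cdots\theta_r=1$. By Step 1, such a term can occur only if $p_j\in Q\cap\phi^\perp$ and $m$ is an exponent of $f_j$. It is then a multiple of $s\chi^m\partial_{n_j}$. If $Q\cap\phi^\perp$ is a vertex, only $j=i$ occurs. If it is an edge $\tau(u)$, then $\tau(m)=\tau(u)$, and the $n_j$ that occur are linearly independent by Lemma~\ref{l:indep}. So all these terms vanish, a contradiction.

\emph{Step 3: the factorization.} Let $c_iz$ be the part of $sf_i$ with weights in $L$, so that $c_i\in\CC[L]$. Put $\varepsilon_i=E(n_i,1+c_iz)$. We claim that
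\begin{equation}\label{e:factor}
\theta_i\in\GG(C_i^-)\,\varepsilon_i\,\GG(C_i^+).
\end{equation}
It suffices to prove this for $\theta_i^0$. For a ray it follows at once from Step 2.

For a Wahl cone, $p_i$ is interior to an edge $\tau(u)$, and all weights of $sf_i$ have the same restriction to $\tau$. If this restriction is nonzero, it is positive at $p_{i-1}$ or at $p_{i+1}$. Then $\varepsilon_i=1$, and $\theta_i^0$ lies in $\GG(C_i^-)$ or $\GG(C_i^+)$. If the restriction is zero, then by Step 2 each weight of $sf_i$ either lies in $L$ or is positive at $o$. So $\log(1+sf_i)-\log(1+c_iz)$ has all its weights in $C_i^+$. This proves \eqref{e:factor}.

Lemma~\ref{l:isolate} now gives $\varepsilon_1\cdots\varepsilon_r=1$.

\emph{Step 4: constant terms.} Omit the indices with $c_i=0$. Each $\varepsilon_i$ fixes $\CC[L]$. It sends $z$ to $z/(1+c_iz)$ for a ray, and fixes $z$ for a Wahl cone. Let $l_i$ be the sum of the $c_j$ over the rays with $j<i$. The relation $\varepsilon_1\cdots\varepsilon_r=1$ says that
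\[
\prod_i\Bigl(\frac{1+(l_i+c_i)z}{1+l_iz}\Bigr)^{\pa m{n_i}}=1\qquad\text{for all }m\in M.
\]
By unique factorization in $z$ over the fraction field of $\CC[L]$, each factor $1+\lambda z$ with $\lambda\ne0$ has total exponent zero. So the identity remains true when every $\lambda\in\CC[L]$ is replaced by its constant term. Taking constant terms is linear, so the new identity says that $\bar\theta_1\cdots\bar\theta_r=1$.
\end{proof}

\begin{thm}\label{t:narrow}
Let $\Sigma$ be a fan with convex support whose two-dimensional cones are narrow, and let $X=X_\Sigma$. If $\xi\in T^1_X$ is unobstructed, then each homogeneous component $\xi_u$ lies in the image of the Kodaira--Spencer map of one Minkowski family. In particular, $\xi_u$ is unobstructed, and
\[
\Mink(X)=\Un(X).
\]
\end{thm}

\begin{proof}
Let $(g_\rho)$ be an arc with tangent vector $\xi$, and let $(n_q)$ be the corresponding representative of $\xi_u$. For each edge $[q,q']$ of $K_u$, factor $g_q^{-1}g_{q'}$ as in Proposition~\ref{p:normal}, using the inverse factorization for the opposite orientation. Put
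\[
\bar g_{qq'}=\bar\alpha_0\,\bar\omega_1\,\bar\alpha_1\cdots\bar\omega_r\,\bar\alpha_r.
\]
This element is homogeneous, its inverse is $\bar g_{q'q}$, and its first-order term is $z\partial_{n_{q'}-n_q}$. The pair $(1,\bar g_{qq'})$ is compatible by Lemmas~\ref{l:jump} and~\ref{l:blow}.

Around a polygon of $K_u$ the product of the $g_q^{-1}g_{q'}$ is $1$. Merge the two factors in $\GG_q$ that meet at each vertex $q$, and apply Proposition~\ref{p:bar}. It shows that the product of the $\bar g_{qq'}$ is also $1$. Since $K_u$ is simply connected, there are homogeneous elements $\bar g_q$ with $\bar g_{qq'}=\bar g_q^{-1}\bar g_{q'}$.

Put $\bar g_\rho=1$ for the rays with $\pa u{v_\rho}\ge0$. For such a ray $\GG_\rho$ contains every homogeneous element, so the cones containing it impose no condition. By Proposition~\ref{p:arcs}, $(\bar g_\rho)$ is a homogeneous arc with tangent vector $\xi_u$. Now apply Theorem~\ref{t:homog}.
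\end{proof}

\begin{rem}
Suppose that $X$ is smooth in codimension two and simplicial in codimension three, as in the terminal case of \cite{m}. Then the same construction applies to every class in $T^1_X(u)$. Indeed, along an edge we have $n_{\rho'}-n_\rho=av_\rho+a'v_{\rho'}$, where only generators with $\pa uv=-1$ occur, and we may take $\bar g_{qq'}=E(v_\rho,1+az)E(v_{\rho'},1+a'z)$. Around a triangle the factors cancel in pairs, because the three generators are linearly independent. This recovers $\Mink(X)=T^1_X$ in that case.
\end{rem}

\section{Unobstructed deformations outside the span of Minkowski families.}\label{s:counter}

In this section we give three constructions of counterexamples, and then deduce the classification. In each case we write down the elements $g_\rho$ and check their compatibility with Lemma~\ref{l:jump}. From here on, $e_1,e_2,\dots$ is the standard basis of $N$.

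The first two examples are affine, and we compactify them as follows.

\begin{lem}\label{l:compact}
Let $\sigma$ be a cone of full dimension and let $o\in N$ be a primitive vector in its interior. Let $\Sigma$ consist of the faces of $\sigma$ and the cones $\Cone(\sigma',-o)$ for the proper faces $\sigma'$. Then $X_\Sigma$ is projective. An arc of $X_\sigma$ with all $g_\rho\in\GG_{-o}$ extends to $X_\Sigma$, and restriction maps $\Mink(X_\Sigma)$ into $\Mink(X_\sigma)$.
\end{lem}

\begin{proof}
The fan $\Sigma$ is the normal fan of the polytope $\{m\in\sigma^\vee\mid\pa mo\le1\}$. To extend the arc, put $g_{-o}=1$. Admissible decompositions of $\Sigma(u)$ restrict to admissible decompositions of $\sigma(u)$.
\end{proof}

\begin{thm}\label{t:three}
For every $\ell\ge5$ there are affine and projective toric threefolds $X$ with
\[
\dim\bigl(\Un(X)/\Mink(X)\bigr)\ge\lceil\ell/2\rceil-2.
\]
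\end{thm}

\begin{proof}
Let $\sigma\subset\RR^3$ be generated by
\[
a=(0,1,0),\quad b=(0,0,1),\quad b'=(\ell,0,1),\quad a'=(2,1,0),\quad c=(1,\ell-1,-1).
\]
The points $b+c$ and $b'+c$ are interior to $\Cone(a,a')$. So these five vectors span the rays of $\sigma$, in cyclic order. All facets except $\Cone(b,b')$ are smooth.

Put $y=\chi^{e_2^*}$, $x=\chi^{e_3^*}$ and $\eta=s/(yx^\ell)$. Let $P=\sum_{i<\ell}\binom{1/2}ix^i$ be the truncation of $\sqrt{1+x}$, so that $x^\ell$ divides $P^2-1-x$. Set
\[
F=(1+\eta P)^2-\eta^2(1+x)=1+2\eta P+\eta^2(P^2-1-x),
\]
\[
g_a=g_b=1,\qquad g_{a'}=g_{b'}=E(-e_1,F),\qquad g_c=E(a,1+\eta P).
\]
The exponents of $F$ are at least $-\ell$ on $b$. So Lemma~\ref{l:jump}, with $q=b/\ell$ and $q'=b'/\ell$, gives compatibility along $\Cone(b,b')$. Along $\Cone(a,c)$ we have $g_c\in\GG_a$. Along $\Cone(a',c)$, the formula $g_c(\eta)=\eta/(1+\eta P)$ gives
\[
g_{a'}\,E(a',1+\eta P)=g_c\,E\bigl(-e_1,1-\eta^2(1+x)\bigr).
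\]
The second factor on the left lies in $\GG_{a'}$. The second factor on the right lies in $\GG_c$, because the exponents of $\eta^2$ and $\eta^2x$ take the values $2$ and $1$ on $c$. Along the two remaining facets the elements are equal. So we have an arc. Let $\xi$ be its tangent vector.

Take an integer $j$ with $\ell/2<j\le\ell-2$, and put $u=(0,-1,-j)$ and $h=\ell-1-j$. Then $0<h<j$, and $\sigma(u)$ is the pentagon with vertices $a$, $b/j$, $b'/j$, $a'$, $c/h$. Comparing the two paths from $a$ to $a'$, we see that a dilation function satisfies
\[
\delta_{ab}\Bigl(\frac bj-a\Bigr)+\delta_{bb'}\frac{b'-b}j+\delta_{a'b'}\Bigl(a'-\frac{b'}j\Bigr)
=\delta_{ac}\Bigl(\frac ch-a\Bigr)+\delta_{a'c}\Bigl(a'-\frac ch\Bigr).
\]
By Lemma~\ref{l:test}(ii), all values except possibly $\delta_{bb'}\in[0,1]$ are $0$ or $1$. The third coordinate gives $(\delta_{ab}-\delta_{a'b'})/j=(\delta_{a'c}-\delta_{ac})/h$, and both sides vanish since $h\ne j$. The first coordinate then gives
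\[
(\delta_{bb'}-\delta_{ab})\,\ell/j=2(\delta_{ac}-\delta_{ab}),
\]
and both sides vanish since $\ell/j<2$. So every dilation function is constant.

On the other hand, $\xi_u$ has $n_a=n_b=0$ and $n_{b'}=-2\binom{1/2}{\ell-j}e_1$, a nonzero vector in $u^\perp$. The function $t$ of Lemma~\ref{l:test}(i) would vanish on the edge $ab$ and not on the edge $bb'$. Hence $\xi_u\notin\Mink(X_\sigma)$. Both $\Un(X_\sigma)$ and $\Mink(X_\sigma)$ are graded, and there are $\lceil\ell/2\rceil-2$ values of $j$. For the projective example apply Lemma~\ref{l:compact} with $o=(1,1,0)$.
\end{proof}

The next example is closest to the setting of \cite[Theorem~6.8]{m}. Its class extends to a homogeneous arc on each of two charts. The two arcs disagree in order four, and the difference is absorbed by second-order terms of other degrees.

\begin{thm}\label{t:simp}
There are a projective simplicial Gorenstein toric fourfold $X$ and a degree $u$ such that $T^1_X(u)$ contains a nonzero unobstructed class, while $\Mink(X)\cap T^1_X(u)=0$.
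\end{thm}

\begin{proof}
\emph{The fan.} Put $a=e_2$, $x_+=e_3+7e_4$ and $x_-=-e_3+2e_4$. In the span of $e_2,e_3,e_4$ take the fan whose maximal cones are generated by one vector from each of the pairs
\[
\{a,-a\},\qquad\{e_4,-e_2-e_4\},\qquad\{x_+,x_-\}.
\]
It defines a smooth projective tower of $\PP^1$-bundles. Let $\Sigma'$ be its star subdivision at $b=a+2x_+$ and $c=a+7x_-$. Let $\kappa$ and $\varphi$ be the piecewise linear functions on $\Sigma'$ such that $\kappa=1$ on all ray generators, $\varphi(a)=14$, and $\varphi=0$ on the other generators. Both are integral. Indeed, the cones not containing $a$ are smooth, and on the other maximal cones the linear extensions satisfy $\kappa(x_\pm)=0$, and $\varphi(x_+)=-7$ or $\varphi(x_-)=-2$.

Let $\Sigma$ be obtained by cutting the sets $\RR e_1+\sigma'$, $\sigma'\in\Sigma'$, along the graphs $e_1^*=0$ and $e_1^*=\varphi$. This fan is complete and simplicial. Its generators are those of $\Sigma'$, together with $\pm e_1$ and $a'=a+14e_1$. The function $\nu=\max(0,-e_1^*)+\max(0,e_1^*-\varphi)$ is strictly convex on the subdivision of each $\RR e_1+\sigma'$, so $X=X_\Sigma$ is projective. The integral function $\kappa+\nu$ is $1$ on all generators, so $X$ is Gorenstein.

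\emph{The arc.} Let $u=-2e_2^*$, $z=s\chi^u$ and $\zeta=\chi^{e_4^*}$. Put
\[
G=1+z,\qquad H=\sum_{i=0}^3\binom{7/2}iz^i,\qquad R=\frac{H^2-G^7}{s^2}.
\]
The polynomial $H^2-G^7$ involves only $z^4,\dots,z^7$, so $R\in s^2\Lambda$. Set
\[
F=G^7+R\zeta=H^2+R(\zeta-s^2),\qquad\gamma=E(e_4,1-s^2/\zeta),
\]
so that $\gamma(\zeta)=\zeta-s^2$. Define
\[
g_a=1,\quad g_{a'}=E(-e_1,F),\quad g_b=g_{x_+}=E(-x_+,G),\quad g_c=g_{x_-}=\gamma\,E(-x_-,H).
\]
For the remaining generators $v=\pm e_1,\,-e_2,\,e_4,\,-e_2-e_4$ put $g_v=1$. Each of these five groups $\GG_v$ contains all the $g_\rho$. So compatibility has to be checked only along the cones $aa'$, $ab$, $ac$, $a'b$ and $a'c$.

Note that $\gamma\in\GG_a\cap\GG_{a'}$. Along the first three cones Lemma~\ref{l:jump} applies, with $q=a/14$, $a/2$ and $a/7$ respectively. For the last two we use that $E(-x_+,G)$ sends $\zeta$ to $\zeta/G^7$ and $E(-x_-,H)$ sends $\zeta$ to $\zeta/H^2$. This gives
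\begin{align*}
g_{a'}&=g_b\;E(-e_1,1+R\zeta)\;E(x_+-7e_1,G),\\
g_{a'}\gamma&=g_c\;E(-e_1,1+R\zeta)\;E(x_--2e_1,H).
\end{align*}
The middle factor lies in $\GG_b\cap\GG_c$, because the exponents of $R\zeta$ take the values $14-2k$, $4\le k\le7$, on $b$ and on $c$. Lemma~\ref{l:jump} applies to the last factors, since $7e_1-x_+=a'/2-b/2$ and $2e_1-x_-=a'/7-c/7$. So we have an arc.

\emph{The class.} All first-order terms of the $g_\rho$ have degree $u$, so the tangent vector is homogeneous. It has $n_a=0$ and $n_{a'}=-7e_1$, while $\pa ua=\pa u{a'}=-2$. By Proposition~\ref{p:arcs}(ii) it is nonzero.

The complex $K_u$ consists of two triangles with the common edge $[a/2,a'/2]$ and third vertices $b/2$ and $c/2$. So every dilation function is constant. In an admissible decomposition no $q_0$ is a lattice point, because $\pa u{q_0}=-1$ is odd. Hence $q_i\in N$ for all vertices $q$ and all $i\ge1$. The edges $[a/2,b/2]$ and $[a/2,c/2]$ have lengths $1$ and $7/2$. So for $i\ge1$ both $\delta_i\in[0,1]$ and $7\delta_i/2$ are integers, which forces $\delta_i=0$. Then $n_q=-\sum\lambda_iq_i$ does not depend on $q$, and the Kodaira--Spencer map of the family is zero.
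\end{proof}

A similar construction works for any wide cone.

\begin{thm}\label{t:wide}
Let $\tau$ be a wide cone. There are affine and projective toric fourfolds $X$ with $\Mink(X)\ne\Un(X)$ whose fans have exactly one singular two-dimensional cone, and this cone is isomorphic to $\tau$.
\end{thm}

\begin{proof}
\emph{The cone.} Dividing $u$ by a positive integer lengthens the slice $\tau(u)$. So we may identify $\tau$ with the cone over $[\alpha,\beta]\times\{1\}$ in the span of $e_1,e_2$, where $\ell=\beta-\alpha\ge2$. Take a large integer $K$, and for $j=0,\dots,3$ put $p_j=(a_j,1,j,0)$ and $p_j'=(a_j',1,j,0)$, where
\[
(a_0,\dots,a_3)=(\alpha,-K,-K,K),\qquad(a'_0,\dots,a'_3)=(\beta,5K,5K-1,K+1).
\]
The successive differences of these two sequences are
\begin{equation}\label{e:slopes}
(-K-\alpha,\ 0,\ 2K)\qquad\text{and}\qquad(5K-\beta,\ -1,\ 2-4K).
\end{equation}
So the eight points are the vertices of a convex octagon $Q$, with bottom edge $[p_0,p_0']$ and top edge $[p_3,p_3']$. The cones over all edges but the bottom one are smooth.

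Choose a primitive vector $w=(w_1,h,0,0)$ in the relative interior of $\tau$ and an integer $D\gg K$. Put
\[
c=Dw-e_3+(2Dh+1)e_4,\qquad\sigma=\Cone(Q,e_4,c).
\]
For $j\ge1$ the points $p_j+jc$ and $p_j'+jc$ are interior to the facet $\Cone(\tau,e_4)$ of $\Cone(Q,e_4)$. So $c$ lies beyond this facet and strictly beneath all the others. The two-dimensional faces of $\sigma$ are therefore the cones over the edges of $Q$, the cones joining $e_4$ to the vertices of $Q$, and the cones joining $c$ to $p_0$, $p_0'$ and $e_4$. All except $\tau$ are smooth.

\emph{The arc.} Let $u=-e_2^*$, $z=s\chi^u$, $\zeta=\chi^{e_3^*+e_4^*}$ and $\eta=s\zeta\chi^{2u}$. Put
\begin{gather*}
G=1+z,\qquad F=1-z^2+\eta,\\
g=E(-e_3,G),\qquad\psi=E(-e_1,F/G),\qquad\gamma=E(e_4,1-s/\zeta).
\end{gather*}
Note that $g(\eta)=\eta/G$ and $\gamma(\eta)=\eta-z^2$. Assign elements to the rays as follows:
\[
\begin{array}{c|c|c|c|c}
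p_0,\ p_1,\ e_4&p_2,\ p_3&p_0',\ p_1'&p_2',\ p_3'&c\\ \hline
1&g&\psi\,E(-e_1,G)=E(-e_1,F)&\psi g&\gamma
\end{array}
\]
All of them lie in $\GG_{e_4}$, which takes care of the faces containing $e_4$. Along four edges of $Q$ the two elements are equal. Along the other four, Lemma~\ref{l:jump} applies with the following data:
\[
\begin{array}{c|c}
q,\ q'&g_q^{-1}g_{q'}\\ \hline
p_1,\ p_2&E(-e_3,G)\\
p_1',\ p_2'&E(e_1-e_3,G)\\
p_0/\ell,\ p_0'/\ell&E(-e_1,F)\\
p_3,\ p_3'&E(-e_1,1-z+\eta)
\end{array}
\]
The third row is where we use $\ell\ge2$. Finally, $\gamma\in\GG_{p_0}\cap\GG_{p_0'}$, and the exponent of $\eta$ vanishes on $c$. Hence
\[
g_{p_0}^{-1}g_c\in\GG_{p_0},\qquad g_{p_0'}^{-1}g_c=\gamma\,E(e_1,1+\eta)\in\GG_{p_0'}\GG_c.
\]
So we have an arc of $X_\sigma$. Let $\xi$ be its tangent vector.

\emph{The class.} The component $\xi_u$ has $n_{p_0}=n_{p_0'}=0$, $n_{p_3}=-e_3$ and $n_{p_3'}=e_1-e_3$. The function $t$ of Lemma~\ref{l:test}(i) would be $0$ on the bottom edge and $1$ on the top edge. To see that $\xi_u\notin\Mink(X_\sigma)$, it suffices to show that every dilation function $\delta$ takes the same value on these two edges.

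The bottom edge lies in the triangle cut from $\Cone(\tau,c)$, whose other two edges come from smooth cones. By Lemma~\ref{l:test}(ii), $\delta$ is $0$ or $1$ on all edges of $Q$. The edges dilated by $1-\delta$ also close up, so we may assume that $\delta=0$ on the bottom edge. Let $J$ and $J'$ be the sets of $j\in\{1,2,3\}$ with $\delta=1$ on $[p_{j-1},p_j]$ and on $[p'_{j-1},p'_j]$ respectively. The closing condition says that $|J|=|J'|$ and
\[
\delta(\text{top})=\sum_{j\in J'}(a_j'-a_{j-1}')-\sum_{j\in J}(a_j-a_{j-1}).
\]
The coefficients of $K$ in \eqref{e:slopes} are $(-1,0,2)$ and $(5,0,-4)$, and they must cancel because $K$ is large. This happens only when $J=J'$ is one of $\emptyset$, $\{2\}$, $\{1,3\}$, $\{1,2,3\}$. The right side is then $0$, $-1$, $2-\ell$ or $1-\ell$. None of these is positive, so $\delta(\text{top})=0$.

\emph{The compactification.} Apply Lemma~\ref{l:compact} with $o=w+e_4$. The exponents of $z$, $\eta$ and $1/\zeta$ take the positive values $h$, $2h-1$ and $1$ on $-o$, so the arc extends. The new two-dimensional cones are smooth, since $o$ is primitive modulo each ray of $\sigma$.
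\end{proof}

Theorems~\ref{t:narrow} and~\ref{t:wide} together give the main result.

\begin{thm}\label{t:main}
Let $\mathcal S$ be a set of isomorphism classes of singular two-dimensional cones, and let $n\ge4$. Say that a toric variety is of type $\mathcal S$ if all singular two-dimensional cones of its fan belong to $\mathcal S$. The following are equivalent:

{\rm(i)} every cone in $\mathcal S$ is narrow;

{\rm(ii)} $\Mink(X)=\Un(X)$ for every toric variety $X$ of type $\mathcal S$ whose fan has convex support;

{\rm(iii)} $\Mink(X)=\Un(X)$ for every projective toric $n$-fold of type $\mathcal S$;

{\rm(iv)} $\Mink(X)=\Un(X)$ for every affine toric $n$-fold of type $\mathcal S$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:narrow}, (i) implies (ii), and (ii) contains (iii) and (iv). If $\mathcal S$ contains a wide cone, multiply the fourfolds of Theorem~\ref{t:wide} by $(\PP^1)^{n-4}$ and $\CC^{n-4}$ respectively. The arc extends to the product, the new two-dimensional cones are smooth, and $K_u$ is unchanged. So (iii) and (iv) fail.
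\end{proof}

\section{Appendix. Deformations of narrow surface singularities.}

Here we recall the results on cyclic quotient singularities that we need, and prove Proposition~\ref{p:normal}.

Let $Z$ be the affine toric surface of a singular cone $\tau$ in a lattice of rank two. A \emph{P-resolution} $Y\to Z$ is given by a subdivision of $\tau$, with primitive generators $v_0,\dots,v_r$, that has two properties. First, $K_Y$ is relatively ample, which means that the $v_i$ are the vertices of $\Pi=\Conv(v_0,\dots,v_r)+\tau$. Second, each chart of $Y$ is of the form
\[
\{x_1x_2=x_3^{kn}\}/\mu_n,
\]
where $k,n\ge1$ and $\mu_n$ acts with weights $(1,-1,a)$, $\gcd(a,n)=1$. The cone of such a chart has a slice of length $k$, on which the exponent of $x_3^n$ equals $1$. For $k=1$ the cone is smooth if $n=1$, and is a Wahl cone with this unit segment if $n>1$. The toric description is from \cite{al3}.

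\begin{thm}[{\cite[Section 3, in particular Theorem 3.9]{ksb}}]\label{t:ksb}
The $\QQ$-Gorenstein deformations of a P-resolution $Y$ form a smooth space $\Def'(Y)$. Blowing down maps $\Def'(Y)$ onto an irreducible component of the reduced miniversal base of $Z$, and every component arises in this way. On a chart with $k=1$, every $\QQ$-Gorenstein deformation is induced from $\{x_1x_2=x_3^n+\lambda\}/\mu_n$.
\end{thm}

We can trivialize the last family over $x_1\ne0$ by eliminating $x_2$, and over $x_2\ne0$ by eliminating $x_1$. The two trivializations differ by
\begin{equation}\label{e:wahl}
E(-d,\,1+\lambda x_3^{-n}),
\end{equation}
where $d$ is the one-parameter subgroup with weights $(1,-1,0)$ on $x_1,x_2,x_3$.

\begin{lem}\label{l:pres}
If $\tau$ is narrow, then every cone of a P-resolution $Y$ is smooth or a Wahl cone, and $\Def'(Y)$ maps isomorphically onto its component.
\end{lem}

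\begin{proof}
A linear form that is a positive constant on an edge $[v_{i-1},v_i]$ of $\Pi$ attains its minimum over $\Pi$ there. So it is positive on $\tau\setminus\{0\}$. Hence the slice of length $k$ of each chart is part of a bounded slice of $\tau$, and $k=1$.

For the second claim it suffices to show that blowing down is injective on tangent spaces. Let $(n_i)$ represent the component of degree $m$ of a vector in the kernel, and put $h_i=-\pa m{v_i}$. By \eqref{e:wahl},
\[
n_i-n_{i-1}=a_iv_{i-1}+c_id_i+b_iv_i.
\]
Here a generator $v_j$ occurs only if $h_j=1$, and $d_i$ occurs only for a Wahl cone with $m=-1$ on its unit segment. The relation holds whenever $h_{i-1},h_i>0$. The indices with $h_i>0$ form an interval $I$. By Proposition~\ref{p:arcs}(ii), the class vanishes if all $c_i=0$ and $b_i+a_{i+1}=0$ for all $i$ interior to $I$.

Suppose that $m<0$ on $\tau\setminus\{0\}$. Since the class vanishes on $Z$, the difference $n_r-n_0$ is a combination of those of $v_0,v_r$ on which $m=-1$. Adding the relations and using Lemma~\ref{l:indep} gives the required equations.

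Otherwise no $d_i$ occurs, by the first paragraph. Also no $i$ interior to $I$ has $h_i=1$, since $-m$ would then attain a positive minimum over $\Pi$ at $v_i$. So the equations hold trivially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:normal}]
If $\tau$ is smooth, the arc of $X_\tau$ defined by $(g,g')$ is trivial, and so $g^{-1}g'\in\GG_\rho\GG_{\rho'}$. Otherwise write $X_\tau=Z\times\Spec C$, where $C=\CC[\tau^\perp\cap M]$. After lifting the coordinates of the torus $\Spec C$, we may regard the arc as a deformation of $Z\times\Spec C\to\Spec C$ over $C[[s]]$.

Let $S=P/J$ be the miniversal base ring of $Z$, where $P$ is a power series ring with maximal ideal $\mathfrak m$ and $J\subseteq\mathfrak m^2$. Our deformation is induced by a homomorphism $S\to C[[s]]$ sending $\mathfrak m$ into $(s)$. This follows by the usual induction, because the relative tangent and obstruction modules are $T^1_Z\otimes C$ and $T^2_Z\otimes C$. Indeed, the obstruction to extending an inducing map by one order lies in $(J/\mathfrak mJ)^*\otimes C$. This module injects into $T^2_Z\otimes C$, where the obstruction vanishes since the deformation extends. The extended map is then corrected by an element of $T^1_Z\otimes C$.

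As $C[[s]]$ is a domain, the homomorphism factors through a reduced component. By Theorem~\ref{t:ksb} and Lemma~\ref{l:pres}, this component is $\Def'(Y)$ for a P-resolution $Y$ with only smooth cones and Wahl cones. Pulling back its family gives an arc of $Y\times\Spec C$ that agrees with the given one over $X_\rho\cup X_{\rho'}$. Let $g=g_0,g_1,\dots,g_r=g'$ represent this arc. On a smooth chart it is trivial, so $g_{i-1}^{-1}g_i\in\GG_{\rho_{i-1}}\GG_{\rho_i}$. On a Wahl chart we have $g_{i-1}^{-1}g_i\in\GG_{\rho_{i-1}}\,\omega_i\,\GG_{\rho_i}$, where $\omega_i$ is \eqref{e:wahl} with $\lambda\in sC[[s]]$. This is a Wahl automorphism. Multiplying over $i$ gives the required factorization.
\end{proof}

\begin{rem}\label{r:node}
The cone $\tau$ is wide if and only if $Z$ deforms to a surface with an $A_1$ point. If $\tau$ is the cone over $[\alpha,\beta]\times\{1\}$ with $\beta-\alpha\ge2$, the decomposition $[\alpha,\beta]=[\alpha,\beta-2]+[0,2]$ is admissible. The general fibre of its family is a $\CC^*$-surface with polyhedral coefficient $[0,2]$ at one point \cite{iv}, so it has an $A_1$ point. If $\tau$ is narrow, then by Theorem~\ref{t:ksb} and Lemma~\ref{l:pres} every nearby fibre has a partial resolution with relatively ample canonical class and no Gorenstein singular points. Such a map is an isomorphism over any canonical singularity, so the fibre has no $A_1$ point.
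\end{rem}

\begin{thebibliography}{KSB}

\bibitem[A1]{al1} K. Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, T\^ohoku Math. J. 47 (1995), 151--184.

\bibitem[A2]{al2} K. Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997), 443--479.

\bibitem[A3]{al3} K. Altmann, \emph{P-resolutions of cyclic quotients from the toric viewpoint}, in: Singularities (Oberwolfach, 1996), Progr. Math. 162, Birkh\"auser, 1998; arXiv:alg-geom/9602018.

\bibitem[A4]{al4} K. Altmann, \emph{One parameter families containing three-dimensional toric Gorenstein singularities}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, 2000; arXiv:alg-geom/9609006.

\bibitem[ACF]{acf} K. Altmann, A. Constantinescu, M. Filip, \emph{Versality in toric geometry}, arXiv:2005.01884.

\bibitem[AK]{ak} K. Altmann, L. Kastner, \emph{Negative deformations of toric singularities that are smooth in codimension two}, arXiv:1109.3344.

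\bibitem[C]{ch} J. A. Christophersen, \emph{On the components and discriminant of the versal base space of cyclic quotient singularities}, in: Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991, 81--92.

\bibitem[F]{f} M. Filip, \emph{Minkowski decompositions and universal equivariant deformations of toric pairs}, arXiv:2610.10230.

\bibitem[GS]{gs} M. Gross, B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011), 1301--1428.

\bibitem[IR]{ir} N. Ilten, S. Robins, \emph{Locally trivial deformations of toric varieties}, arXiv:2409.02824.

\bibitem[IT]{it} N. Ilten, C. Turo, \emph{Deformations of smooth complete toric varieties: obstructions and the cup product}, arXiv:1812.09254.

\bibitem[IV]{iv} N. Ilten, R. Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. 21 (2012), 531--562.

\bibitem[KSB]{ksb} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

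\bibitem[KS]{ks} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 321--385.

\bibitem[M]{m} A. R. Mavlyutov, \emph{Deformations of toric varieties via Minkowski sum decompositions of polyhedral complexes}, arXiv:0902.0967.

\bibitem[P]{p} A. Petracci, \emph{Homogeneous deformations of toric pairs}, arXiv:1801.05732.

\bibitem[R]{r} D. S. Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980), 217--226.

\bibitem[S]{st} J. Stevens, \emph{On the versal deformation of cyclic quotient singularities}, in: Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, 1991, 302--319; see also arXiv:0906.1430, Section 3.

\end{thebibliography}

\end{document}
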